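\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Tropical Pl\"ucker bases \\ and the octahedron recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We classify the bases of tropical Pl\"ucker functions on three-dimensional integer boxes: they are exactly the stepped surfaces of the octahedron recurrence.
  This proves the three-dimensional case of the conjecture of Danilov, Karzanov and Koshevoy that wild bases do not exist.
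  We also show that a wild basis does exist once a coordinate is set to $-\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tropical Pl\"ucker function}, or \emph{TP-function}, on the Boolean cube is a map $f\colon 2^{[n]}\to\RR$ such that
\begin{equation}\label{eq:TP}\tag{TP}
  f(Xj)+f(Xik)=\max\bigl(\,f(Xi)+f(Xjk),\; f(Xk)+f(Xij)\,\bigr)
\end{equation}
for all $i<j<k$ and $X\subseteq[n]\setminus\{i,j,k\}$.
These functions go back to Berenstein, Fomin and Zelevinsky \cite{BFZ}.
Danilov, Karzanov and Koshevoy \cite{DKK09} studied them more generally on integer boxes and their truncations.
On a three-dimensional box the relations form the tropical octahedron recurrence, which governs hives and crystals \cite{KTW,HK}.

A subset $\cB$ of the domain is \emph{determining} if restriction to $\cB$ is injective on TP-functions.
It is a \emph{basis} if restriction is a bijection onto $\RR^\cB$.
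The intervals in $[n]$ form a basis.
If a basis contains the four sets on the right of \eqref{eq:TP} and one of the two sets on the left, then exchanging the latter for the other one is a \emph{flip}, and it produces a new basis.
A basis is \emph{semi-normal} if it arises from the intervals by flips, and \emph{wild} otherwise.
The semi-normal bases are the weakly separated collections of maximum size \cite{LZ,DKK10}; see also \cite{OPS}.
In \cite[\S1]{DKK10} Danilov, Karzanov and Koshevoy conjectured that the Boolean cube has no wild basis.

Our first main result (Theorem~\ref{thm:main}) settles the corresponding problem for all three-dimensional boxes, with arbitrary side lengths and arbitrary truncations.
It applies, more generally, to every finite region between two stepped surfaces.
That stepped surfaces are valid initial data for the octahedron recurrence is well known \cite{Speyer,HK}.
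What we prove is that nothing else is, and we are not aware of an earlier proof of this converse.
The main tool is a pair of explicit solutions of the recurrence, each of which can be perturbed along a one-dimensional set without any effect elsewhere.

We do not settle the conjecture for the entire Boolean cube.
The statement for untruncated three-dimensional boxes is equivalent to a special case of it (Corollary~\ref{cor:boolean}).
Our second main result (Theorem~\ref{thm:projection}) concerns arbitrary bases of the Boolean cube.
It bounds their three-dimensional projections from below, and it identifies the semi-normal bases as the cases of equality.
Finally, Proposition~\ref{prop:wild} shows that the conjecture does not extend to functions with a prescribed value $-\infty$.

\section{The geometry of the octahedron recurrence}
\label{sec:geometry}

\subsection{Domains and sections}
We call the points $s=(i,j)$ of $\ZZ^2$ \emph{sites}.
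The four \emph{neighbors} of $(i,j)$ are $(i\pm1,j)$ and $(i,j\pm1)$.
A \emph{height function} on $D\subseteq\ZZ^2$ is a map $h\colon D\to\ZZ$ with $h(i,j)\equiv i+j \pmod 2$ whose values at neighboring sites differ by exactly one.

Let $D$ be finite, and let $L\le U$ be height functions on $D$.
A site $s\in D$ is \emph{inner} if $L(s)<U(s)$.
We require that all neighbors of inner sites lie in $D$.
Then
\[
  \Omega=\bigl\{(i,j,t)\in D\times\ZZ \bigm| i+j+t \text{ is even},\ L(i,j)\le t\le U(i,j)\bigr\}
\]
is a \emph{domain}.
The points of $\Omega$ over a fixed site form a \emph{column}, and the columns partition $\Omega$ into $|D|$ non-empty sets.
If both points $(i,j,t\pm1)$ lie in $\Omega$, then so do $(i\pm1,j,t)$ and $(i,j\pm1,t)$.
These six points are the vertices of an octahedron.
A \emph{TP-function} on $\Omega$ is a map $f\colon\Omega\to\RR$ which satisfies
\begin{multline}\label{eq:OCT}\tag{OCT}
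  f(i,j,t+1)+f(i,j,t-1)\\
  =\max\bigl(\,f(i+1,j,t)+f(i-1,j,t),\; f(i,j+1,t)+f(i,j-1,t)\,\bigr)
\end{multline}
on each such octahedron.
Determining sets, bases and flips are defined as in the introduction.

A \emph{section}, or stepped surface, is the graph of a height function $h$ on $D$ with $L\le h\le U$.
The graph of $L$ is the \emph{bottom section}.
A subset of $\Omega$ is \emph{semi-normal} if it arises from the bottom section by flips.
The following is standard; cf.\ \cite{Speyer,HK}.

\begin{proposition}\label{prop:sections}
  The semi-normal subsets of $\Omega$ are precisely the sections, and each of them is a basis.
  Every basis has at most $|D|$ elements.
\end{proposition}

\begin{proof}
  Each point of $\Omega$ outside the bottom section is the top vertex of exactly one octahedron.
  By induction on $t$, arbitrary values on the bottom section therefore extend to a unique TP-function.
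  So the bottom section is a basis, and the extension map $\RR^D\to\RR^\Omega$ is piecewise linear.
  A piecewise linear map from $\RR^D$ can only be onto $\RR^\cB$ if $|\cB|\le|D|$.

  A flip takes a section to a section.
  It takes a basis to a basis, since \eqref{eq:OCT} can be solved for either term on the left.
  Now let $h\neq L$ define a section.
  Among the sites with $h(s)>L(s)$ pick one where $h(s)$ is maximal; it is inner.
  A neighbor $s'$ with $h(s')=h(s)+1$ would satisfy $L(s')\le L(s)+1<h(s')$, against the choice of $s$.
  Hence all four neighbors have height $h(s)-1$, and a flip lowers $h(s)$ by two.
  Repeating this we reach $L$.
\end{proof}

\subsection{Boxes}
For $a\in\ZZ_{>0}^3$ consider the \emph{box} $B(a)=\{x\in\ZZ^3\mid 0\le x\le a\}$.
A \emph{truncated box} is a subset of $B(a)$ cut out by $m\le x_1+x_2+x_3\le m'$, for integers $m\le m'$.
Following \cite{DKK09}, a function on a truncated box is a TP-function if
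\begin{multline}\label{eq:box}
  f(x+e_2)+f(x+e_1+e_3)\\
  =\max\bigl(\,f(x+e_1)+f(x+e_2+e_3),\; f(x+e_3)+f(x+e_1+e_2)\,\bigr)
\end{multline}
whenever all six arguments belong to it.

The substitution $(i,j,t)=(x_1+x_2,\,x_2+x_3,\,x_1+x_3)$ identifies $\ZZ^3$ with the lattice of points whose coordinate sum is even, and it turns \eqref{eq:box} into \eqref{eq:OCT}.
The inequalities for the truncated box become $L(i,j)\le t\le U(i,j)$, where
\begin{align*}
  L(i,j)&=\max(\,j-i,\; i-j,\; i+j-2a_2,\; 2m-i-j\,)\,,\\
  U(i,j)&=\min(\,2a_1+j-i,\; 2a_3+i-j,\; i+j,\; 2m'-i-j\,)\,.
\end{align*}
Both are height functions on $\ZZ^2$.
We set $D=\{s\mid L(s)\le U(s)\}$.
If $U-L\ge2$ at some site, then $U-L\ge0$ at its neighbors.
Thus every truncated box is a domain.

The columns of $B(a)$ are parallel to $(1,-1,1)$, and their number is
\[
  N(a)=(a_1+1)(a_2+1)(a_3+1)-a_1a_2a_3 \,.
\]
The bottom section consists of the points with $x_1=0$, $x_3=0$ or $x_2=a_2$.
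For $a=(1,1,1)$ these are the intervals in $[3]$.

\begin{example}\label{ex:1}
  The box $B(2,1,1)$ has twelve points and ten columns.
  Only the columns $\{010,101\}$ and $\{110,201\}$ have more than one point.
  The two relations read
  \begin{align*}
    f(010)+f(101)&=\max\bigl(f(100)+f(011),\,f(001)+f(110)\bigr)\,,\\
    f(110)+f(201)&=\max\bigl(f(200)+f(111),\,f(101)+f(210)\bigr)\,.
  \end{align*}
  There are three sections.
  Each contains the eight one-point columns, together with one of the pairs $\{010,110\}$, $\{101,110\}$ and $\{101,201\}$.
\end{example}

\section{Stationary solutions and their perturbations}

A determining set meets the support of the difference of any two distinct TP-functions.
So we look for differences with small support.
For $\varphi\colon\ZZ^2\to\ZZ$ we write
\begin{align*}
  \Delta_1\varphi(i,j)&=\varphi(i+1,j)+\varphi(i-1,j)-2\varphi(i,j)\,,\\
  \Delta_2\varphi(i,j)&=\varphi(i,j+1)+\varphi(i,j-1)-2\varphi(i,j)\,.
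\end{align*}
We call $\varphi$ \emph{stationary} if $\max(\Delta_1\varphi,\Delta_2\varphi)=0$ at every site.
In this case $(i,j,t)\mapsto\varphi(i,j)$ is a TP-function on each domain $\Omega$, which we also denote by $\varphi$.
For $\delta\colon\Omega\to\ZZ$ the sum $\varphi+\delta$ is again a TP-function if and only if
\begin{equation}\label{eq:PER}\tag{PER}
  \delta(i,j,t+1)+\delta(i,j,t-1)=\max(H,V)
\end{equation}
holds on every octahedron, where
\begin{align*}
  H&=\Delta_1\varphi(i,j)+\delta(i+1,j,t)+\delta(i-1,j,t)\,,\\
  V&=\Delta_2\varphi(i,j)+\delta(i,j+1,t)+\delta(i,j-1,t)\,.
\end{align*}
This is automatic if $\delta$ vanishes over $(i,j)$ and its four neighbors.

\subsection{Columns}
Our first stationary function is a pinwheel of four quadrants.
Up to sign, it is the function attached to Tartar's four-point configuration in the theory of separate convexity; see \cite{MP}.

\begin{lemma}\label{lem:column}
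  A determining set meets every column.
\end{lemma}

\begin{proof}
  After translating $\Omega$ we may assume that the column lies over $(0,0)$.
  Write $z_+=\max(z,0)$, and let $g(i,j)=(i-1)_+(1-j)_+$.
  We define
  \[
    \varphi(i,j)=-g(i,j)-g(j,-i)-g(-i,-j)-g(-j,i)\,.
  \]
  Then $\Delta_1\varphi$ vanishes unless $i=\pm1$, and $\Delta_2\varphi$ vanishes unless $j=\pm1$.
  The remaining values are
  \begin{align*}
    \Delta_1\varphi(1,j)&=-(1-j)_+-(-1-j)_+\,, & \Delta_1\varphi(-1,j)&=-(1+j)_+-(j-1)_+\,,\\
    \Delta_2\varphi(i,1)&=-(1+i)_+-(i-1)_+\,, & \Delta_2\varphi(i,-1)&=-(1-i)_+-(-1-i)_+\,.
  \end{align*}
  Both second differences are non-positive.
  Their supports are
  \[
    \{(1,j)\mid j\le0\}\cup\{(-1,j)\mid j\ge0\}
    \quad\text{and}\quad
    \{(i,1)\mid i\ge0\}\cup\{(i,-1)\mid i\le0\}\,,
  \]
  respectively.
  These sets are disjoint, whence $\varphi$ is stationary.

  Let $\delta(0,0,t)=(-1)^{t/2}$, and let $\delta$ vanish on all other columns.
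  We check \eqref{eq:PER}, whose left hand side is zero everywhere.
  At the site $(0,0)$ we have $H=V=0$.
  At $(\pm1,0)$ we have $\Delta_1\varphi=-1$, and so $H\le 0=V$.
  At $(0,\pm1)$ we have $\Delta_2\varphi=-1$, and so $V\le0=H$.
  Therefore $\varphi$ and $\varphi+\delta$ are TP-functions which differ exactly on the given column.
\end{proof}

\subsection{Wedges}
The second perturbation travels along a row of sites and is reflected at a wall.
Let $(p,j_0),(p+1,j_0),\dots,(c-1,j_0)$ be sites in $D$ such that $(p-1,j_0)\notin D$.
For an integer $t_0\equiv c+j_0 \pmod 2$ we call
\[
  W=\bigl\{(i,j_0,t)\in\Omega \bigm| p\le i<c,\ |t-t_0|=c-i\bigr\}
\]
the \emph{wedge} with \emph{apex} $(c,j_0,t_0)$.
The apex itself is not part of $W$, and it need not lie in $\Omega$.

\begin{lemma}\label{lem:wedge}
  A determining set meets every non-empty wedge.
\end{lemma}

\begin{proof}
  Consider the function
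  \[
    \varphi(i,j)=-(c-i)_+\bigl(1+(j-j_0)^2\bigr)\,.
  \]
  We have $\Delta_2\varphi(i,j)=-2(c-i)_+$.
  Moreover, $\Delta_1\varphi(c,j)=-1-(j-j_0)^2$, while $\Delta_1\varphi(i,j)=0$ for $i\neq c$.
  Hence $\varphi$ is stationary.

  Let $\chi\colon\ZZ\to\{0,1\}$ be the indicator function of $\{t_0\}$.
  For $p\le i\le c$ we set
  \begin{equation}\label{eq:wave}
    \delta(i,j_0,t)=\chi(t+i-c)-\chi(t-i+c)\,,
  \end{equation}
  and we let $\delta$ vanish over all other sites.
  Note that \eqref{eq:wave} is zero for $i=c$.
  So the support of $\delta$ in $\Omega$ is $W$, and $|\delta|\le1$.
  The site $(p,j_0)$ is not inner, and $(p-1,j_0)$ is not in $D$.
  This leaves three kinds of sites at which \eqref{eq:PER} has to be checked.
  \begin{itemize}
    \item At $(i,j_0)$ with $p<i<c$ we have $H=\delta(i+1,j_0,t)+\delta(i-1,j_0,t)\ge-2\ge V$.
      Any function of $t+i$ or of $t-i$ satisfies the discrete wave equation.
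      By \eqref{eq:wave} the left hand side of \eqref{eq:PER} thus equals $H$.
    \item At $(c,j_0)$ we have $H=-1+\delta(c-1,j_0,t)\le0=V$, and the left hand side is zero.
    \item At $(i,j_0\pm1)$ with $p\le i<c$ we have $V\le-2+1<0=H$, and the left hand side is zero.
  \end{itemize}
  Therefore $\varphi$ and $\varphi+\delta$ are TP-functions which differ exactly on $W$.
\end{proof}

\section{Bases in dimension three}

We are ready for the classification.

\begin{theorem}\label{thm:main}
  Let $\Omega$ be a domain with set of sites $D$, and let $\cB\subseteq\Omega$.
  The following are equivalent:
  \begin{enumerate}
    \item The set $\cB$ is a basis.
    \item The set $\cB$ is determining, and $|\cB|\le|D|$.
    \item The set $\cB$ is a section.
    \item The set $\cB$ is semi-normal.
  \end{enumerate}
  In particular, no truncated three-dimensional box has a wild basis.
\end{theorem}

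\begin{proof}
  Proposition~\ref{prop:sections} gives the implications $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$.

  ``$(2)\Rightarrow(3)$''.
  By Lemma~\ref{lem:column} the set $\cB$ meets each of the $|D|$ columns.
  As $|\cB|\le|D|$, it meets each of them exactly once.
  So $\cB$ is the graph of a function $h\colon D\to\ZZ$ with $L\le h\le U$ and $h(i,j)\equiv i+j\pmod 2$.
  It remains to show that the values of $h$ at neighboring sites differ by one.

  Fix a maximal run $(p,j_0),(p+1,j_0),\dots,(r,j_0)$ of consecutive sites of $D$ in a row.
  We suppress $j_0$ in the arguments of $h$, $L$ and $U$.
  We prove $|h(q+1)-h(q)|=1$ for $p\le q<r$, by induction on $q$.
  Let $t_0=h(q)$, and let $W$ be the wedge with apex $(q+2,j_0,t_0)$.

  We have $L(q+1)\le t_0+1$ and $U(q+1)\ge t_0-1$.
  Together with $L(q+1)\le U(q+1)$ and the parity condition, this shows that at least one of the two points $(q+1,j_0,t_0\pm1)$ lies in $\Omega$.
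  Hence $W$ is non-empty, and by Lemma~\ref{lem:wedge} it contains a point $(i,j_0,h(i))$ of $\cB$.
  That is, $p\le i\le q+1$ and $|h(i)-t_0|=q+2-i$.
  However, for $i\le q$ the induction hypothesis gives $|h(i)-t_0|\le q-i$.
  We conclude that $i=q+1$, and so $|h(q+1)-h(q)|=1$.

  The definition of a domain and the relation \eqref{eq:OCT} are symmetric in $i$ and $j$.
  So the same argument applies to neighbors of the form $(i,j)$ and $(i,j+1)$.
\end{proof}

Only integer-valued functions occur in Lemmas~\ref{lem:column} and~\ref{lem:wedge}.
Condition (2) may therefore be weakened to injectivity on the integer-valued TP-functions, together with $|\cB|\le|D|$.

\begin{example}\label{ex:2}
  In Example~\ref{ex:1} exactly one set meets each column once without being a section.
  It consists of the eight one-point columns and the pair $\{010,201\}$.
  Its complement $\{101,110\}$ is a wedge.
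  The indicator function of that wedge satisfies both relations, and so the set is not determining.
\end{example}

\section{The Boolean cube}

\subsection{Weak separation}
For $I,J\subseteq[n]$ list the elements of the symmetric difference in increasing order, and split the list into maximal \emph{runs} of elements from the same set.
The sets $I$ and $J$ are \emph{weakly separated} \cite{LZ} if there are at most two runs, or if there are three runs and the set which contributes the outer two is not larger than the other set.
A collection is weakly separated if each pair of its members is.
We use the following part of \cite[Theorem~A]{DKK10}.

\begin{theorem}[Danilov, Karzanov and Koshevoy]\label{thm:DKK}
  A collection $\cB\subseteq2^{[n]}$ is a semi-normal basis if and only if it is weakly separated and has $\binom{n+1}{2}+1$ members.
\end{theorem}

A \emph{frame} is a sequence $\sigma=(s_0,s_1,s_2,s_3)$ of integers with $0\le s_0<s_1<s_2<s_3\le n$.
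Its \emph{blocks} are the intervals $A_b=\{s_{b-1}+1,\dots,s_b\}$ for $b=1,2,3$.
We put $a_\sigma=(|A_1|,|A_2|,|A_3|)$ and define the surjection
\[
  \pi_\sigma\colon 2^{[n]}\to B(a_\sigma)\,,\qquad I\mapsto\bigl(|I\cap A_1|,\,|I\cap A_2|,\,|I\cap A_3|\bigr)\,.
\]

\begin{lemma}\label{lem:frames}
  Two sets $I,J\subseteq[n]$ fail to be weakly separated if and only if, for some frame $\sigma$, the points $\pi_\sigma(I)$ and $\pi_\sigma(J)$ are distinct and lie in the same column.
\end{lemma}

\begin{proof}
  Consider the walk $d(s)=|I\cap[s]|-|J\cap[s]|$ for $0\le s\le n$.
  Its steps are $0$ and $\pm1$, and its maximal monotone pieces correspond to the runs.
  The condition on $\sigma$ says that $d(s_0)=d(s_2)\neq d(s_1)=d(s_3)$.
  Such a frame exists if and only if the walk traverses some unit interval at least three times.

  With at most two runs this is impossible.
  Suppose there are three runs, of lengths $\alpha,\beta,\gamma$, where the outer two come from $I$, say.
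  An interval is traversed three times if and only if $\max(0,\alpha-\beta)<\min(\alpha,\alpha-\beta+\gamma)$.
  This means $\alpha-\beta+\gamma>0$, that is, $|I|>|J|$.
  Finally, take any four consecutive runs.
  If the third is at least as long as the second, then the first three traverse a common unit interval.
  Otherwise the last three do.
\end{proof}

\subsection{Boxes inside the cube}
Fix a frame with $s_0=0$ and $s_3=n$.
Let $\cE$ be the family of sets which meet each block in a (possibly empty) initial segment of that block.
Let $\cC$ be the family of sets of the form $K\cup A_{b+1}\cup\dots\cup A_3$, where $b\in\{1,2,3\}$ and $K\subset A_b$ is a non-empty interval which avoids the first element of $A_b$.
The families $\cC$ and $\cE$ are disjoint.

\begin{corollary}\label{cor:boolean}
  Every basis $\cB$ of the Boolean cube with $\cC\subseteq\cB\subseteq\cC\cup\cE$ is semi-normal.
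\end{corollary}

\begin{proof}
  We identify $\cE$ with $B(a_\sigma)$ via $\pi_\sigma$.
  Each relation \eqref{eq:box} then becomes an instance of \eqref{eq:TP}.
  In particular, flips in the box are flips in the cube.

  Let $\cE_0\subseteq\cE$ be the bottom section.
  A member of $\cC$ and a member of $\cC\cup\cE$ have at most two runs.
  Two members $x,y$ of $\cE$ have at most three runs.
  If there are three then, after possibly exchanging $x$ and $y$, we have $x_1>y_1$, $x_2<y_2$ and $x_3>y_3$, whence $x\notin\cE_0$.
  So $\cC\cup\cE_0$ is weakly separated.
  Its size equals $\sum_b\binom{|A_b|}{2}+N(a_\sigma)=\binom{n+1}{2}+1$, and by Theorem~\ref{thm:DKK} it is a semi-normal basis.

  Since $\cE_0$ is a basis of the box, it follows that $f\mapsto(f|_\cC,f|_\cE)$ is a bijection from the TP-functions on the cube to the pairs formed by a vector in $\RR^\cC$ and a TP-function on the box.
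  Consequently, a collection $\cB$ with $\cC\subseteq\cB\subseteq\cC\cup\cE$ is a basis of the cube if and only if $\cB\cap\cE$ is a basis of the box.
  In this case $\cB\cap\cE$ arises from $\cE_0$ by flips, due to Theorem~\ref{thm:main}.
\end{proof}

\subsection{Projections of arbitrary bases}
To say something about all bases of the cube we lift TP-functions along $\pi_\sigma$.
The necessary inequalities can be enforced by a large concave correction.
The same device serves in \cite{JLLO} to assemble a valuated flag matroid into a single valuated matroid.
Let $Q(x)=x_1^2+x_2^2+x_3^2+(x_1+x_2+x_3)^2$.

\begin{lemma}\label{lem:lift}
  Let $\sigma$ be a frame, and let $F$ be a TP-function on $B(a_\sigma)$.
  Then $(F-MQ)\circ\pi_\sigma$ is a TP-function on $2^{[n]}$ for all sufficiently large $M$.
\end{lemma}

\begin{proof}
  Put $G=F-MQ$.
  For an instance of \eqref{eq:TP} let $x,u,v,w$ be the images of $X,\{i\},\{j\},\{k\}$ under $\pi_\sigma$.
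  So $u,v,w\in\{0,e_1,e_2,e_3\}$.
  We need to show $S_j=\max(S_i,S_k)$, where
  \begin{align*}
    S_i&=G(x+u)+G(x+v+w)\,,\\
    S_j&=G(x+v)+G(x+u+w)\,,\\
    S_k&=G(x+w)+G(x+u+v)\,.
  \end{align*}
  The bilinear form of $Q$ satisfies $\langle e_b,e_b\rangle=2$ and $\langle e_b,e_{b'}\rangle=1$ for $b\neq b'$.
  Up to a common summand, the term $-MQ$ contributes $-2M\langle v,w\rangle$, $-2M\langle u,w\rangle$ and $-2M\langle u,v\rangle$ to $S_i$, $S_j$ and $S_k$, respectively.
  We distinguish three cases.
  \begin{itemize}
    \item Suppose $u=v$ or $w=0$.
      Then $S_j=S_i$.
      If also $v=w$ or $u=0$, then $S_k=S_j$.
      Otherwise $\langle u,v\rangle>\langle u,w\rangle$, and so $S_k<S_j$ for large $M$.
    \item The case where $v=w$ or $u=0$ is symmetric.
    \item Suppose $u,w\neq0$ and $u\neq v\neq w$.
      As the blocks are consecutive, this forces $(u,v,w)=(e_1,e_2,e_3)$.
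      The three inner products agree, and the claim is \eqref{eq:box} for $F$.\qedhere
  \end{itemize}
\end{proof}

\begin{theorem}\label{thm:projection}
  Let $\cB$ be any basis of the Boolean cube.
  \begin{enumerate}
    \item For every frame $\sigma$ the set $\pi_\sigma(\cB)$ meets each column of $B(a_\sigma)$.
      In particular, $|\pi_\sigma(\cB)|\ge N(a_\sigma)$.
    \item Equality holds for $\sigma$ if and only if $\pi_\sigma(\cB)$ is a section.
    \item The basis $\cB$ is semi-normal if and only if equality holds for all frames.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $F$ and $F'$ be TP-functions on $B(a_\sigma)$ which agree on $\pi_\sigma(\cB)$.
  We lift both by Lemma~\ref{lem:lift}, using the same constant $M$.
  The lifts agree on $\cB$, and so they are equal.
  Since $\pi_\sigma$ is surjective, $F=F'$.
  Thus $\pi_\sigma(\cB)$ is determining.
  Now (1) follows from Lemma~\ref{lem:column}, and (2) follows from Theorem~\ref{thm:main}.

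  By (1), equality holds for all frames if and only if no projection of $\cB$ has two points in one column.
  By Lemma~\ref{lem:frames} this says that $\cB$ is weakly separated.
  The values of a TP-function on $\cB$ depend bijectively and piecewise linearly on its values on the intervals, whence $|\cB|=\binom{n+1}{2}+1$.
  So (3) follows from Theorem~\ref{thm:DKK}.
\end{proof}

\section{A wild basis on the boundary}

On the two-element subsets of $[n]$ the role of \eqref{eq:TP} is played by the relations
\begin{equation}\label{eq:rank2}
  f(ik)+f(jl)=\max\bigl(\,f(ij)+f(kl),\; f(il)+f(jk)\,\bigr)\qquad\text{for } i<j<k<l\,.
\end{equation}
Allowing the value $-\infty$ amounts to tropicalizing boundary cells of the totally non-negative Grassmannian.
A single such value suffices to produce a coordinate system which is not weakly separated.

\begin{proposition}\label{prop:wild}
  Let $T$ be the set of solutions of \eqref{eq:rank2} for $n=6$ with $f(23)=-\infty$ and all other values finite.
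  Then restriction to
  \[
    \cB=\{12,\,24,\,45,\,56,\,16,\,14,\,35,\,36\}
  \]
  is a bijection $T\to\RR^\cB$, although $14$ and $35$ are not weakly separated.
\end{proposition}

\begin{proof}
  The relations which involve both $2$ and $3$ say that $c=f(3l)-f(2l)$ does not depend on $l\in\{1,4,5,6\}$.
  Given this, the relations with $3$ but not $2$ repeat those with $2$ but not $3$.
  So an element of $T$ is a number $c\in\RR$ together with a finite solution on the pentagon $\{1,2,4,5,6\}$.
  The latter is freely parametrized by its values on the five sides and on the diagonals $14$ and $15$, which form a triangulation; see \cite{DKK09}.

  Fix the values on the five sides and on $14$, and write $z=f(15)$.
  Two instances of \eqref{eq:rank2} give
  \begin{align*}
    f(25)&=\max\bigl(f(12)+f(45),\; z+f(24)\bigr)-f(14)\,,\\
    f(26)&=\max\bigl(f(12)+f(56),\; f(16)+f(25)\bigr)-z\,.
  \end{align*}
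  It follows that
  \[
    f(35)-f(36)=f(25)-f(26)=z+\min\bigl(f(25)-f(12)-f(56),\; -f(16)\bigr)\,.
  \]
  This is a piecewise linear function of $z$ whose slopes lie in $\{1,2\}$, and hence it is a bijection $\RR\to\RR$.
  So any values of $f(35)$ and $f(36)$ determine a unique $z$, and then a unique $c=f(35)-f(25)$.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} begins with a count: there are as many columns as a basis has points.
For the Boolean cube Theorem~\ref{thm:projection} supplies only the lower bound, and the conjecture of Danilov, Karzanov and Koshevoy is equivalent to a positive answer to the following.
\begin{question}
  Does every basis $\cB$ of the Boolean cube satisfy $|\pi_\sigma(\cB)|\le N(a_\sigma)$ for all frames $\sigma$?
\end{question}

\smallskip

From dimension four on, the flips in a box move points in several directions, and we know no substitute for the partition into columns.
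\begin{question}
  Is every basis of a four-dimensional box semi-normal?
\end{question}

\smallskip

Proposition~\ref{prop:wild} is an obstacle to proving the conjecture by induction over boundary cells.
\begin{question}
  For which positroids is every basis of the positive tropical Pl\"ucker vectors with that support weakly separated?
\end{question}

\end{document}
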